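\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\backslash}\newcommand{\mf}{\mathfrak}
\newcommand{\ca}{\mathcal}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
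\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The growth rate of flat cycles in the homology of congruence subgroups of $\SL_{n+1}(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, and let $Y(p^\ell)$ be the locally symmetric space of the principal congruence subgroup of level $p^\ell$ in $\SL_{n+1}(\Z)$. For every prime $p$, we show that the lifts of any one flat cycle span a subspace of $H_n(Y(p^\ell);\Q)$ of dimension at least a constant times $\vol(Y(p^\ell))^{\frac{2n+2}{n^2+2n}}$. This doubles the exponent of Studenmund--Tshishiku. For $n\ge3$ the whole group $H_n$ has this order of growth, so the bound is optimal and answers a question of Avramidi--Nguyen-Phan for these groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\ge2$, and put $m=n+1$ and $X=\SL_m(\R)/\SO(m)$. For $s\ge3$, consider the manifold
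\[Y(s)=\Ga(s)\bs X,\qquad \Ga(s)=\ker\big[\SL_m(\Z)\to\SL_m(\Z/s\Z)\big].\]
The maximal flats of $X$ have dimension $n$. When the translations along a maximal flat that belong to $\Ga(s)$ act cocompactly on it, the quotient is an immersed $n$-torus in $Y(s)$, called a \emph{flat cycle}. Avramidi--Nguyen-Phan \cite{ANP} discovered that flat cycles can be nonzero in rational homology, and they raised the following problem.

\begin{prob}\label{prob}
Given a prime $p$, how fast does the subspace of $H_n(Y(p^\ell);\Q)$ spanned by flat cycles grow with $\ell$?
\end{prob}

For a flat cycle $Z$ in $Y(r)$ and a multiple $s$ of $r$, let $\ca F_Z(s)\subset H_n(Y(s);\Q)$ be the span of the lifts of $Z$. Studenmund--Tshishiku \cite{ST} obtained the bound
\[\dim\ca F_Z(p^\ell)\ge C\cdot\vol(Y(p^\ell))^{\frac{n+1}{n^2+2n}}\]
for suitable $Z$ and for $p$ in a set of primes of positive density. Our main theorem doubles this exponent, and it applies to every prime and every flat cycle.

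\begin{mainthm}\label{thm:lower}
Fix $n\ge2$, a prime $p$, a power $r\ge3$ of $p$, and a flat cycle $Z$ in $Y(r)$. There is $C>0$ such that, for all sufficiently large $\ell$,
\[\dim\ca F_Z(p^\ell)\ge C\cdot\vol(Y(p^\ell))^{\frac{2n+2}{n^2+2n}}.\]
\end{mainthm}

The second theorem shows that nothing more is possible when $n\ge3$.

\begin{mainthm}\label{thm:upper}
Fix $n\ge3$ and a prime $p$. There is $C'>0$ such that, whenever $p^\ell\ge3$,
\[\dim H_n(Y(p^\ell);\Q)\le C'\cdot\vol(Y(p^\ell))^{\frac{2n+2}{n^2+2n}}.\]
\end{mainthm}

Each flat cycle determines a totally real field $F$ of degree $n+1$; see \S\ref{sec:flat}. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

\begin{maincor}\label{cor}
Let $n,p,Z$ be as in Theorem \ref{thm:lower}, and let $\ell\to\infty$.
\begin{enumerate}
\item[(i)] If $n\ge3$, then $\ca F_Z(p^\ell)$, the span of all flat cycles, and $H_n(Y(p^\ell);\Q)$ each have dimension $\asymp\vol(Y(p^\ell))^{\frac{2n+2}{n^2+2n}}$.
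\item[(ii)] If $n=2$ and the field $F$ satisfies Leopoldt's conjecture at $p$, then $\dim\ca F_Z(p^\ell)\asymp\vol(Y(p^\ell))^{3/4}$. This applies for every $p$ when $F$ is cyclic.
\end{enumerate}
\end{maincor}

Thus Problem \ref{prob} is solved for $n\ge3$, and the lifts of a single torus already account for a positive proportion of $H_n$.

\begin{rmk}
For $n=2$ we do not determine the growth of the span of \emph{all} flat cycles. Its exponent is at least $3/4$ by Theorem \ref{thm:lower}, and at most $7/8$ by the bounds for $p$-adic towers in \cite{CE,BLLS}. The argument of \S\ref{sec:upper} gives the upper bound $3/4$ for everything except the cuspidal cohomology of $\SL_3$, for which we have no new estimate. The orthogonal and Hilbert modular cases of \cite{ST} are not considered here.
\end{rmk}

\begin{rmk}
Li--Sun \cite{LiSun} proved that in degrees below $n$ the cohomology of $Y(s)$ consists of invariant forms. In degree $n$, Eisenstein series are a known source of further classes; see Lee--Schwermer \cite{LeeS} for $\SL_3$ and Grbac--Grobner \cite{GG} for level one. Theorem \ref{thm:upper} is a count based on Franke's work \cite{Franke}, in the spirit of these papers. The main new point is that the resulting order of growth is attained by the lifts of one fixed flat cycle.
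\end{rmk}

\paragraph{About the proof.}
Put $s=p^\ell$. Following Xue \cite{Xue}, the proof in \cite{ST} intersects the lifts of $Z$ with the lifts of one cycle of complementary dimension. That cycle has only about $s^{2n+1}$ lifts, and we need $s^{2n+2}$ independent classes. We pair instead with Eisenstein classes indexed by the $m\times2$ matrices over $\Z/s\Z$. These come from a Gaussian form of the kind used by Bergeron--Charollois--Garc\'ia \cite{BCG} and Branchereau \cite{Br}, and their periods over flat cycles are partial Hecke $L$-values. The periods are small in mean square, but they are large at matrices that lift to short integer vectors. A rank inequality turns this contrast into linear independence. The comparison of two moments is borrowed from the study of nonvanishing of $L$-functions, and the first moment is computed much as in Rohrlich \cite{Ro}. The rank inequality is a variant of the uncertainty principle for finite groups \cite{Me}.

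\paragraph{Paper structure.}
Section \ref{sec:linear} gives the criterion for linear independence. Sections \ref{sec:periods}--\ref{sec:test} verify its hypothesis, Section \ref{sec:upper} bounds the cohomology from above, and Section \ref{sec:counting} assembles the proofs. Throughout, $s=p^\ell$, and $\ep>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $n,p,Z,\ep$ and on choices that we declare fixed, but never on $\ell$.

\section{A linear algebra argument for homology growth}\label{sec:linear}

Set $W=\SL_m(\Z/s\Z)$ and $H=\GL_2(\Z/s\Z)$. Let $\Om$ be the set of $m\times2$ matrices over $\Z/s\Z$ whose reduction mod $p$ has rank $2$. Since $m\ge3$, the group $W$ acts transitively on $\Om$ on the left. The group $H$ acts freely on the right. Functions on finite sets carry the standard Hermitian product $\langle c,b\rangle=\sum c\,\bar b$. For $b:\Om\to\C$ define
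\[\rho_b:H\to\C,\qquad \rho_b(h)=\sum_{\al\in\Om}\overline{b(\al)}\,b(\al h).\]

\begin{prop}\label{prop:linear}
Fix $\theta>0$ and let $\ell$ be sufficiently large. If nonzero functions $b,c:\Om\to\C$ satisfy
\[|\langle c,b\rangle|^4\ge\theta\,\|c\|^4\,\|\rho_b\|^2,\]
then the $W$-translates of $c$ span a space of dimension $\gg s^{2m}$.
\end{prop}

\begin{proof}
Let $V$ be this span. Write elements of $\Om$ as $\al=\binom{\al'}{\al''}$, where $\al'$ consists of the first two rows. Identify $H$ with the set $\{\al''=0\}$, and let $J\subset\C^H$ be the restriction of $V$ to this set.

\medskip\noindent{\it Step 1: $\dim J\ge\theta|H|$.}
Let $M_c$ be the $\Om\times H$ matrix with entries $c(\al h)$, and define $M_b$ likewise. By transitivity, $J$ is the row space of $M_c$. For the Hilbert--Schmidt norm we have
\[\tr(M_b^*M_c)=|H|\langle c,b\rangle,\qquad\|M_c\|^2=|H|\,\|c\|^2,\qquad\|M_b^*M_b\|^2=|H|\,\|\rho_b\|^2.\]
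Let $\Pi$ be the orthogonal projection onto $(\ker M_c)^\perp$. It has rank $\dim J$. Two applications of Cauchy--Schwarz give
\[|\tr(M_b^*M_c)|^2\le\|M_c\|^2\,\|M_b\Pi\|^2=\|M_c\|^2\tr(\Pi M_b^*M_b)\le\|M_c\|^2\,(\dim J)^{1/2}\,\|M_b^*M_b\|.\]
Squaring proves Step 1.

\medskip\noindent{\it Step 2: removing degenerate characters.}
Fix $j\ge1$ with $2p^{-j}\le\theta/2$, and assume $\ell\ge2j$. The subgroup $K=I+p^{\ell-j}M_2(\Z/s\Z)$ of $H$ is abelian, and its characters are
\[\chi_D(I+p^{\ell-j}B)=e^{2\pi i\tr(BD)/p^j},\qquad D\in M_2(\Z/p^j\Z).\]
Call $D$ \emph{degenerate} if $wD=0$ for some primitive row vector $w\in(\Z/p^j\Z)^2$. There are at most $2p^j$ such $w$ up to scalars, so the proportion of degenerate $D$ is at most $2p^{-j}$. Let $e$ be the projection onto the nondegenerate eigenspaces for the right action of $K$. It commutes with $W$ and with restriction to $H$. Every character of $K$ has the same multiplicity in $\C^H$, so $\dim eJ\ge\theta|H|/2$.

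\medskip\noindent{\it Step 3: translates with disjoint supports.}
For $f\in eV$, let $f^0\in eV$ be the average of the translates of $f$ by the matrices $\left(\begin{smallmatrix}I_2&*\\0&I_{m-2}\end{smallmatrix}\right)$. Then $f^0=f$ on $H$, and $f^0(\al)$ is unchanged when multiples of rows of $\al''$ are added to the rows of $\al'$. Put $\Om_1=\{\al\in\Om:\al''\equiv0\bmod p^j\}$. We claim that on $\Om_1$ the function $f^0$ vanishes unless $\al''\equiv0\bmod p^{\ell-j}$.

Indeed, otherwise $\al''$ has a row $p^aw$ with $w$ primitive and $j\le a\le\ell-j$. For a column vector $v$, put $h_v=I+p^{\ell-j}vw\in K$. Then $\al''h_v=\al''$, and the rows of $\al'h_v-\al'$ are multiples of $p^aw$. Hence $f^0(\al h_v)=f^0(\al)$ for all $v$. For nondegenerate $D$, the character $v\mapsto\chi_D(h_v)=e^{2\pi i\,wDv/p^j}$ is nontrivial. Averaging over $v$ therefore gives $f^0(\al)=0$, as claimed.

The functions $f^0|_{\Om_1}$ form a space of dimension at least $\dim eJ$. Translate this space by $\left(\begin{smallmatrix}I_2&0\\B&I_{m-2}\end{smallmatrix}\right)$ with $B\equiv0\bmod p^j$. These matrices preserve $\Om_1$, and the translate is supported where $\al''(\al')^{-1}\equiv B\bmod p^{\ell-j}$. Distinct classes of $B$ mod $p^{\ell-j}$ give disjoint supports, so
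\[\dim V\ge\dim eV\ge p^{(\ell-2j)(2m-4)}\cdot\theta|H|/2\gg s^{2m}.\qedhere\]
\end{proof}

\section{Eisenstein classes and flat cycles}\label{sec:periods}

\subsection{The field of a flat cycle}\label{sec:flat}

Let $\mathbb E\subset X$ be a flat covering $Z$. Its group of translations consists of the matrices of determinant one that are diagonal with positive entries in a certain basis of $\R^m$. Let $U\cong\Z^n$ be the intersection of this group with $\SL_m(\Z)$. Put
\[U_s=U\cap\Ga(s),\qquad Z_s=U_s\bs\mathbb E,\qquad\kappa=|U/U_s|.\]
The group $U/U_s\subset W$ has $n$ generators and exponent $O(s)$, so
\begin{equation}\label{eq:kappa}\kappa\ll s^{m-1}.\end{equation}

Some element of $U$ has distinct eigenvalues. Hence the $\Q$-algebra $F$ generated by $U$ is a product of totally real fields, of total degree $m$. As $U$ has rank $m-1$, Dirichlet's unit theorem shows that $F$ is a field and that $U$ has finite index in $\cO^\times$, where $\cO$ is the ring of integers. Identify $\Q^m$ with $F$ in such a way that $\Z^m$ becomes a lattice $\mf a\subset\cO$. Write $x_1,\dots,x_m\in\R$ for the conjugates of $x\in F$, and $N$ for the norm of elements and ideals. Then $\mathbb E$ consists of the quadratic forms of determinant one that have the shape $\sum q_jx_j^2$.

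Put $L=\mf a^2$. We view $\xi=(x,y)\in L$ as a row vector over $F$, as an $m\times2$ integer matrix, and as the vector $x+iy\in\Z[i]^m$. In particular $\Om\subset L/sL$. For nonzero $\xi=(x,y)\in F^2$ set
\[\xi_j=x_j+iy_j,\qquad\nu(\xi)=\prod_j\xi_j,\qquad|\xi|=|\nu(\xi)|.\]
Then $\nu(a\xi)=N(a)\nu(\xi)$ for $a\in F^\times$, so $\nu$ is $U$-invariant. For nonzero $\xi\in\cO^2$ we have $|\xi|^2\in\Z_{\ge1}$, and we set
\[\mf c(\xi)=x\cO+y\cO,\qquad k(\xi)=N\mf c(\xi),\qquad Q_\xi(v_1,v_2)=N(xv_1+yv_2).\]
By Gauss's lemma, the integral binary form $Q_\xi$ has content $k(\xi)$.

\subsection{Closed forms on $Y(s)$}

Let $\ca P$ be the cone of positive definite symmetric $m\times m$ matrices, with the action $g\cdot P=g^{-t}Pg^{-1}$. For $\xi\in\C^m$ define an $m$-form on $\ca P$ by
\[\omega_\xi=e^{-\pi\xi^tP\bar\xi}\;d(P\bar\xi)_1\wedge\cdots\wedge d(P\bar\xi)_m.\]
It is the pullback under $P\mapsto P\bar\xi$ of a holomorphic $m$-form on $\C^m$, so it is closed. It satisfies $g^*\omega_{g\xi}=\det(g)^{-1}\omega_\xi$ for $g\in\GL_m(\R)$. For $\al\in L/sL$, the series $\Theta_\al=\sum_{\xi\in\al}\omega_\xi$ is therefore a closed $\Ga(s)$-invariant form.

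Write $P=\lambda P_1$ with $\lambda>0$ and $P_1\in X$. As a function of $\xi$, each coefficient of $\omega_\xi$ is a polynomial times a Gaussian, and it is multiplied by $e^{-im\phi}$ when $\xi$ is multiplied by $e^{i\phi}$. So this function and its Fourier transform both vanish at $0$. It follows that $\Theta_\al$ decays exponentially in $\lambda$ as $\lambda\to\infty$ and, by Poisson summation, in $1/\lambda$ as $\lambda\to0$. The same holds for its derivatives, locally uniformly in $P_1$. Integrating $\Theta_\al$ over $\lambda$ thus gives a closed $n$-form $E_\al$ on $Y(s)$, and $g^*E_{g\al}=E_\al$ for $g\in W$. Consequently
\begin{equation}\label{eq:map}
H_n(Y(s);\C)\to\C^\Om,\qquad z\mapsto\Big(\al\mapsto\int_zE_\al\Big)
\end{equation}
is $W$-equivariant.

\subsection{The periods over $Z_s$}

Restrict $\Theta_\al$ to the cone over $\mathbb E$ and use the coordinates $q_j$. Up to a nonzero constant factor, $\int_{Z_s}E_\al$ equals
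\[c(\al)=\pi^m\int_{U_s\bs\R_{>0}^m}\ \sum_{\xi\in\al}\ \prod_j\bar\xi_j\,e^{-\pi q_j|\xi_j|^2}\,dq_j,\]
where $u\in U$ acts by $q_j\mapsto u_j^{-2}q_j$. The function $c$ is $U$-invariant. Define
\[\psi(y)=\int_{r\in\R_{>0}^m,\ r_1\cdots r_m\ge\pi^my}e^{-r_1-\cdots-r_m}\,dr,\qquad A_M(\al)=\sum_{0\ne\xi\in\al\bmod U_s}\frac{\psi(|\xi|^2/M)}{\nu(\xi)}.\]
The function $\psi$ is positive and decreasing. It tends to $1$ at $0$ and decays faster than any power at $\infty$. Let $L^\vee=(\mf a^\vee)^2$ be the lattice dual to $L$ for the pairing $(x,y)\cdot(x',y')=\Tr(xx'+yy')$, and define $A_M^\vee$ on $L^\vee/sL^\vee$ by the same formula as $A_M$.

\begin{lem}\label{lem:afe}
There is a constant $\gamma$, depending only on $L$, such that for every $M>0$,
\[c(\al)=A_M(\al)+\gamma\,s^{-m}\sum_{\beta\in L^\vee/sL^\vee}e^{2\pi i\,\al\cdot\beta/s}\,A^\vee_{s^{2m}/M}(\beta).\]
\end{lem}

\begin{proof}
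Unfolding the integral over the region $\prod q_j\ge1/M$ gives $A_M(\al)$. On the complementary region we apply Poisson summation. The Fourier transform of $\bar ze^{-\pi q|z|^2}$ on $\C$ is $-iq^{-2}\bar we^{-\pi|w|^2/q}$. So, with $\gamma=(-i)^m/\operatorname{covol}(L)$, the integrand equals
\[\gamma\,s^{-3m}\sum_{\eta\in L^\vee}e^{2\pi i\,\al\cdot\eta/s}\prod_j\bar\eta_j\,e^{-\pi|\eta_j|^2/(s^2q_j)}\,\frac{dq_j}{q_j^2}.\]
Substituting $q_j'=1/(s^2q_j)$ produces a factor $s^{2m}$ and the region $\prod q_j'>M/s^{2m}$. Unfolding again gives the second term.
\end{proof}

\section{Size of the periods}\label{sec:size}

\subsection{Two counting lemmas}

Distinct elements of a fractional ideal $\mf b$ differ by at least $(N\mf b)^{1/m}$ in some conjugate. Hence the number of nonzero elements of $\mf b$ with all conjugates $O(B)$ is $O(B^m/N\mf b)$, and the number of nonzero pairs of such elements is $O(B^{2m}/N\mf b^2)$. Every $U$-orbit in $F^2-\{0\}$ contains a \emph{balanced} vector, one with $|\xi_j|\asymp|\xi|^{1/m}$ for all $j$. In particular $\cO^2$ has $O(y)$ orbits with $|\xi|^2\le y$.

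\begin{lem}\label{lem:lattice}
Let $\Lambda\subset\cO^2$ be an $\cO$-submodule of finite index $\Delta$, let $0\ne\xi\in\Lambda$, and let $y\ge|\xi|^2$. The number of $U$-orbits of $\xi'\in\Lambda-F\xi$ with $|\xi'|^2\le y$ is $O(y/\Delta)$, uniformly in $\Lambda$ and $\xi$.
\end{lem}

\begin{proof}
Write $\Lambda\cap F\xi=\mf b_1\xi$ and $\det(\xi,\Lambda)=\mf b_2$. Then $\mf b_1\supset\cO$ and $\Delta=N\mf b_1\,N\mf b_2$. We may take $\xi$ and $\xi'$ balanced. The nonzero element $\det(\xi,\xi')\in\mf b_2$ has $O(|\xi|\sqrt y/N\mf b_2)$ possible values. Two vectors $\xi'$ with the same value differ by $a\xi$, where $a\in\mf b_1$ has conjugates $O((\sqrt y/|\xi|)^{1/m})$. Since $\sqrt y/(|\xi|N\mf b_1)\ge1$, there are $O(\sqrt y/(|\xi|N\mf b_1))$ such $a$. Now multiply the two bounds.
\end{proof}

Let $\mu(\xi,\xi')$ be the number of $u\in U/U_s$ with $u\xi\equiv\xi'\bmod sL$, and let $k_p$ denote the $p$-part of an integer $k$.

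\begin{lem}\label{lem:mu}
Let $0\ne\xi\in L$ and $M>0$.
\begin{enumerate}
\item[(a)] $\mu(\xi,\xi')\ll k(\xi)_p$ for every $\xi'\in L$.
\item[(b)] Summing over the $U$-orbits of $\xi'\in L-F\xi$ with $|\xi'|\ge|\xi|$, we have
\[\sum\mu(\xi,\xi')\,\frac{\psi(|\xi'|^2/M)}{|\xi'|}\ll\frac{\sqrt M}{s^m}.\]
\item[(c)] If $\xi'=a\xi$ with $a\in F^\times$ and $\mu(\xi,\xi')>0$, then $N(a)=\pm k(\xi')/k(\xi)$ and, with the same sign, $\pm k(\xi')\equiv k(\xi)\bmod s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mf g=\mf c(\xi)+s\cO$, and fix an integer $f\ge1$ with $f\cO\subset\mf a$. If $\mu(\xi,\xi')$ is nonzero, it is the order of the stabilizer of $\xi\bmod sL$ in $U/U_s$. An element $u$ of this stabilizer lies in $1+s\mf g^{-1}$, and its class in $U/U_s$ is determined by $u\bmod sf\cO$. Hence $\mu(\xi,\xi')\le f^mN\mf g$. Since $N\mf g$ is a power of $p$ dividing $k(\xi)$, this proves (a).

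If $\mu(\xi,\xi')>0$, then $\xi'$ lies in $\Lambda=\cO\xi+s\cO^2$. We have $\Lambda/s\cO^2\cong\cO/s\mf g^{-1}$, so $\Lambda$ has index $s^mN\mf g$ in $\cO^2$. Part (b) follows from Lemma \ref{lem:lattice} by dyadic summation, the factors $N\mf g$ cancelling.

For (c), compare contents in the relations $Q_{\xi'}=N(a)Q_\xi$ and $Q_{\xi'}\equiv Q_\xi\bmod s$.
\end{proof}

\subsection{The mean square}

\begin{prop}\label{prop:second}
$\sum_{\al\in L/sL}|c(\al)|^2\ll\kappa\log s$.
\end{prop}

\begin{proof}
Take $M=s^m$ in Lemma \ref{lem:afe}. The finite Fourier transform there is unitary, so it is enough to bound $\|A_M\|^2$ and $\|A_M^\vee\|^2$. The group $U_s$ is also the kernel of the action of $U$ on $\mf a^\vee/s\mf a^\vee$. After scaling $\mf a^\vee$ into $\cO$, the two sums therefore have the same form, and it suffices to treat $A_M$ for $M\asymp s^m$.

By the decay of $\psi$, the terms with $|\xi|>s^m$ change $\|A_M\|$ by $O(1)$, and we discard them. Expanding the square leaves
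\[O\Big(\kappa\sum\mu(\xi,\xi')\,\frac{\psi(|\xi|^2/M)\,\psi(|\xi'|^2/M)}{|\xi|\,|\xi'|}\Big),\]
where the sum runs over pairs of nonzero $U$-orbits with $|\xi|\le|\xi'|\le s^m$. By Lemma \ref{lem:mu}(b), the pairs with $\xi'\notin F\xi$ contribute to the sum at most
\[O\Big(\frac{\sqrt M}{s^m}\sum_\xi\frac{\psi(|\xi|^2/M)}{|\xi|}\Big)=O(M/s^m)=O(1).\]

For the other pairs, use finiteness of the class group to choose on each $F$-line a vector $\zeta\in\cO^2$ with $k(\zeta)\ll1$. A vector $\xi\in\cO^2$ on this line has $|\xi|\asymp k(\xi)|\zeta|$, and it is determined up to $\cO^\times$ by $\mf c(\xi)$. So the line contains $O(k^\ep)$ orbits with $k(\xi)=k$. By Lemma \ref{lem:mu}(a) and (c), these pairs contribute
\[\ll\sum_{|\zeta|\ll s^m}\frac1{|\zeta|^2}\sum_{\substack{k\le k'\ll s^m\\k'\equiv\pm k\bmod s}}\frac{k_p}{(kk')^{1-\ep}}.\]
In the inner sum, the terms with $k=k'$ form a convergent series. The other terms have $k'\ge s/2$ and add up to $O(s^{\ep-1})$. Finally, $\sum|\zeta|^{-2}\ll\log s$.
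\end{proof}

\subsection{The values at short vectors}

\begin{prop}\label{prop:first}
Fix $C_0$ and let $s$ be large. If $0\ne\xi\in L$ satisfies $k(\xi)\le C_0$ and $|\xi|\le s$, then
\[c(\xi)=\frac{w(\xi)}{\nu(\xi)}+O(s^{-1/2})\]
for a real number $w(\xi)\ge1/2$.
\end{prop}

\begin{proof}
Take $M=s^{2m-1}$ in Lemma \ref{lem:afe}. By \eqref{eq:kappa}, the second term there is
\[\ll s^{-m}\kappa\sum_{0\neq\eta\in L^\vee\bmod U}\frac{\psi(|\eta|^2/s)}{|\eta|}\ll s^{-m}\kappa\,s^{1/2}\ll s^{-1/2}.\]
The first term is
\[A_M(\xi)=\sum_{\xi'\bmod U}\mu(\xi,\xi')\,\frac{\psi(|\xi'|^2/M)}{\nu(\xi')}.\]
If $\xi'\notin F\xi$ occurs, then $\det(\xi,\xi')$ is a nonzero element of $s\cO$. Hence $|\xi||\xi'|\ge s^m$, and so $|\xi'|\ge|\xi|$. By Lemma \ref{lem:mu}(b), these terms add up to $O(s^{-1/2})$.

Suppose next that $\xi'=a\xi$ occurs with $N(a)\ne1$. By Lemma \ref{lem:mu}(c), the integer $k'=k(\xi')$ satisfies $k'\equiv\pm k(\xi)\bmod s$ and $k'\ge s/2$. Each $k'$ comes from $O(k'^{\,\ep})$ orbits, and $|\xi'|\gg k'$. So these terms add up to $O(s^{\ep-1})$.

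In the remaining terms $\nu(\xi')=\nu(\xi)$, so each is a nonnegative multiple of $1/\nu(\xi)$. The term $\xi'=\xi$ has coefficient at least $\psi(|\xi|^2/M)\ge1/2$.
\end{proof}

\section{Construction of a test function}\label{sec:test}

We now build the function $b$ for Proposition \ref{prop:linear}. A single short vector would lose a power of $\log s$ against Proposition \ref{prop:second}, so we use short vectors of all sizes up to a small power of $s$.

\subsection{A set of short vectors}

Fix $\xi_0=(x_0,y_0)\in L$ such that $x_0,y_0$ are part of a basis of $\mf a$ and $y_0/x_0$ generates $F$. This is possible because the primitive elements of $F$ form a nonempty Zariski open set. The conjugates of $\xi_0$ give $m\ge3$ distinct points of $\mathbb P^1(\R)$. For $\xi,\xi'\in L$ consider the linear map
\[\Phi_{\xi,\xi'}:M_2(\Z)\to\cO,\qquad h\mapsto\det(\xi h,\xi').\]
The image of $\Phi_{\xi_0,\xi_0}$ is spanned by $x_0^2,x_0y_0,y_0^2$, so this map has rank $3$. Fix an integer $e_0$ larger than the $p$-adic valuation of one of its nonzero $3\times3$ minors.

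Fix a small ball about $\xi_0$ in $F^2\otimes\R$, and let $\ca C$ be the cone over it. Fix a large $C_0$ and a small $\sigma>0$, and put $R=s^\sigma$. Define
\[S=\{\xi\in L\cap\ca C:\ \xi\equiv\xi_0\bmod p^{e_0}L,\quad k(\xi)\le C_0,\quad|\xi|\le R\}.\]
This set has the following properties.

\begin{enumerate}
\item[(S1)] \emph{The vectors of $S$ are balanced, and each $F$-line contains $O(1)$ of them.} Indeed, if $\xi,a\xi\in S$, then $a$ has bounded denominator, bounded norm, and conjugates of comparable size.

\item[(S2)] \emph{$\sum_{\xi\in S}|\xi|^{-2}\asymp\log s$.} For large $y$, the cone contains $\asymp y$ points of $\xi_0+p^{e_0}L$ with $|\xi|^2\le y$. Only $O(y\sum_{N\mf d>C_0}N\mf d^{-2})=O(y/C_0)$ of them have $k(\xi)>C_0$. The claim follows by partial summation once $C_0$ is large.

\item[(S3)] \emph{For $\xi,\xi'\in S\cup\{\xi_0\}$, the map $\Phi_{\xi,\xi'}$ has a $3\times3$ minor of valuation less than $e_0$.} This follows from the congruence condition.
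\end{enumerate}

Call $\xi,\xi'\in S\cup\{\xi_0\}$ \emph{related} if $\Phi_{\xi,\xi'}$ has nonzero kernel. By (S3), the kernel is then generated by a primitive integer matrix $h$. We have $\xi h=a\xi'$ with $a\in F^\times$, and $h$ is invertible over $\Q$ because $\xi$ and $\xi'$ have irrational slopes. A M\"obius transformation depends continuously on three distinct points and their images. So if the ball is small, we can choose the sign of $h$ so that $h$ is a positive multiple of a matrix close to $I$. We call such matrices \emph{nearly scalar}. They satisfy
\begin{equation}\label{eq:near}
\det h\asymp\|h\|^2,\qquad|\xi h|\asymp\|h\|^m|\xi|.
\end{equation}
Call $(h,N(a))$ the \emph{type} of the pair $(\xi,\xi')$, and put $T=|\xi||\xi'|$. By Cramer's rule, $\|h\|$ and the numerator and denominator of $N(a)$ are $O(T^C)$, with $C$ depending only on $m$. Define
\[\ca E=\sum_{\text{types}}\Big(\sum_{\substack{(\xi,\xi')\in S\times S\\\text{of that type}}}\frac1T\Big)^2,\qquad b=\sum_{\xi\in S}\frac1{\nu(\xi)}\sum_{u\in U/U_s}\delta_{u\xi}.\]
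Here $\delta_{u\xi}$ is the indicator function of the point $u\xi\bmod s$, which lies in $\Om$.

\begin{lem}\label{lem:rho}
If $\sigma$ is small enough and $s$ is large, then $\|\rho_b\|^2\ll\kappa^2\ca E$.
\end{lem}

\begin{proof}
Represent $g\in H$ by an integer matrix. By Lemma \ref{lem:mu}(a),
\[|\rho_b(g)|\le\kappa\sum_{\xi,\xi'\in S}\frac{\mu(\xi',\xi g)}T\ll\kappa\sum\frac1T,\]
where the last sum is over the pairs with $\xi g\equiv u\xi'\bmod sL$ for some $u\in U$. It suffices to prove two things: for given $g$ these pairs are related and all have the same type, and each type arises from $O(1)$ elements $g$.

For such a pair, $\Phi_{\xi,\xi'}(g)\equiv0\bmod s$. As $g\not\equiv0\bmod p$, every $4\times4$ minor of $\Phi_{\xi,\xi'}$ is divisible by $s$. These minors are bounded by a fixed power of $R$, so they vanish. Thus the pair is related, say of type $(h,\tau)$. By (S3) and the Smith normal form, $g\equiv\lambda h\bmod s/p^{e_0}$ for a $p$-adic unit $\lambda$. Also $Q_{\xi g}\equiv Q_{\xi'}\bmod s$ and $Q_{\xi h}=\tau Q_{\xi'}$. Since $Q_{\xi'}$ has bounded content, there is a fixed $e'$ such that, in $\Z_p$,
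\begin{equation}\label{eq:type}
g\equiv\lambda h,\qquad\lambda^m\tau\equiv1\pmod{s/p^{e'}}.
\end{equation}
The number of $m$-th roots of unity modulo a power of $p$ is bounded. So for a given type, \eqref{eq:type} allows $O(1)$ elements $g$.

Conversely, suppose that two types $(h,\tau)$ and $(\tilde h,\tilde\tau)$ satisfy \eqref{eq:type} for the same $g$. The $2\times2$ minors of the pair of vectors $h,\tilde h\in\Z^4$ are divisible by $s/p^{e'}$ and bounded by a fixed power of $R$. So they vanish, and $h=\tilde h$. It follows that $\tau\equiv\tilde\tau\bmod s/p^{e'}$, and the same size bound gives $\tau=\tilde\tau$.
\end{proof}

\subsection{Size of $\ca E$}

\begin{prop}\label{prop:energy}
$\ca E\ll(\log s)^2$.
\end{prop}

\begin{proof}
Fix a matrix $h$ and consider the related pairs with $\xi h=a\xi'$. By (S1), each $\xi$ occurs in $O(1)$ of them. The ideal $\mf d=\mf c(\xi h)$ divides $(\det h)\mf c(\xi)$, so it takes $O(\|h\|^\ep)$ values. We have $|N(a)|\asymp N\mf d$, so \eqref{eq:near} gives $T\asymp\|h\|^m|\xi|^2/N\mf d$. Moreover $\xi$ lies in
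\[\Lambda_{\mf d}=\{\zeta\in\cO^2:\zeta h\in\mf d\cO^2\},\]
which has index at least $N\mf d$ because $h$ is primitive. Choose a nonzero $\zeta_{\mf d}\in\Lambda_{\mf d}$ with $|\zeta_{\mf d}|$ minimal, and call the pair \emph{exceptional} if $\xi\in F\zeta_{\mf d}$.

By Lemma \ref{lem:lattice} and (S1), the sum of $1/T$ over the non-exceptional pairs with matrix $h$ is $O(\|h\|^{\ep-m}\log s)$. Since $2m>4$, the series $\sum_h\|h\|^{2\ep-2m}$ converges. So it remains to bound the sum $\ca E'$ that is defined like $\ca E$, but with exceptional pairs only. There are $O(\|h\|^\ep)$ exceptional pairs with matrix $h$. Hence
\begin{equation}\label{eq:few}
\text{an exceptional pair shares its type with $O(T^\ep)$ exceptional pairs.}
\end{equation}

\paragraph{The case $m\ge4$.}
By \eqref{eq:few} and Cauchy--Schwarz, $\ca E'\ll\sum T^{\ep-2}$, summed over all related pairs. By symmetry we may assume $|\xi|\le|\xi'|$. The first four conjugates of $\xi$ and of $\xi'$ have the same cross-ratio. For fixed $\xi$, this places $\xi'$ on a hypersurface of degree $4$ in $\R^{2m}$. Such a hypersurface contains $O(B^{2m-1})$ integer points in a box of side $B$, uniformly in its equation. So $O(y^{2-1/m})$ vectors $\xi'$ with $|\xi'|\le y$ are related to $\xi$, and
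\[\ca E'\ll\sum_{\xi\in S}|\xi|^{2\ep-2-1/m}\ll1.\]

\paragraph{The case $m=3$: parameters.}
Now $\Phi_{\xi,\xi'}$ always has a kernel. So each $\xi\in S$ determines a primitive nearly scalar matrix $g$ with $\xi_0g=a\xi$ for some $a\in F^\times$. Put $d=\det g$, and write $g\Z^2=\Z v+d\Z^2$ with $v\in\Z^2$ primitive.

Let $\tilde Q$ be any integral binary cubic form with nonzero discriminant. Suppose that it has coefficients $a_0=\tilde Q(v),a_1,a_2,a_3$ in a basis of $\Z^2$ that begins with $v$. Then $\tilde Q\circ g$ has content $\gcd(a_0,a_1d,a_2d^2,a_3d^3)$, and $\gcd(a_0,a_1)$ divides $\disc\tilde Q$. Therefore
\begin{equation}\label{eq:content}
\gcd(\tilde Q(v),d)\ \Big|\ \operatorname{content}(\tilde Q\circ g)\ \Big|\ \gcd(\tilde Q(v),d)\cdot\disc\tilde Q.
\end{equation}
Put $Q=Q_{\xi_0}$, and attach to $\xi$ the positive integers
\[q=\gcd(Q(v),d),\qquad t=d/q,\qquad f=qt^3=dt^2=d^3/q^2.\]
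Since $Q\circ g=N(a)Q_\xi$, it follows from \eqref{eq:content} that $N(a)/q$ lies in a fixed finite set. Hence $f\asymp|\xi|^2$, and $\disc(Q_\xi)/f^2$ lies in a fixed finite set.

The lattice $g\Z^2$ determines the nearly scalar matrix $g$, and hence $\xi$, up to $O(1)$ choices. It corresponds to a point of $\mathbb P^1(\Z/qt\Z)$ that is a root of $Q$ modulo $q$. As $\disc Q\ne0$, Hensel's lemma shows that $Q$ has $O(q^\ep)$ roots in $\mathbb P^1(\Z/q\Z)$. So $O((qt)^\ep t)$ vectors of $S$ have given $q$ and $t$. Sum this over $q\ll y^2/t^3$ and over $t$, and use $\gcd(e,t^3)\le e^{2/3}t$. For all integers $e,t_0\ge1$ we obtain
\begin{equation}\label{eq:thin}
\begin{aligned}
\#\{\xi\in S:|\xi|\le y,\ e\mid f\}&\ll y^{2+\ep}e^{-1/3},\\
\#\{\xi\in S:|\xi|\le y,\ t\ge t_0\}&\ll y^{2+\ep}t_0^{-1}.
\end{aligned}
\end{equation}

\paragraph{The case $m=3$: two pairs of the same type.}
Let $(\xi_1,\xi_1')$ and $(\xi_2,\xi_2')$ have type $(h,\tau)$, and denote their parameters by $g_i,g_i',f_i,f_i'$, and so on. We have $(\det h)^6\disc Q_{\xi_i}=\tau^4\disc Q_{\xi_i'}$. So $f_1'/f_1$ and $f_2'/f_2$ agree up to a factor in a fixed finite set. Put $e_i=\gcd(f_i,f_i')$. Comparing the two fractions in lowest terms gives
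\begin{equation}\label{eq:ratios}
\frac{e_2}{e_1}\asymp\frac{f_2}{f_1}\asymp\frac{f_2'}{f_1'}\asymp\frac{T_2}{T_1},\qquad\gcd(f_1f_2,f_1'f_2')\ll e_1e_2.
\end{equation}
Each $g_ih$ is proportional to $g_i'$. Hence $g_2g_1^{-1}$ and $g_2'g_1'^{-1}$ are positive multiples of a single primitive nearly scalar matrix $h'$. Its determinant divides both $d_1d_2$ and $d_1'd_2'$, so
\begin{equation}\label{eq:hprime}\|h'\|^2\ll e_1e_2.\end{equation}

We claim that if $h'\ne I$, then
\begin{equation}\label{eq:t}
(t_1')^4\gg|\xi_1'|^3\,|\xi_2'|^{-1}\,\|h'\|^{-21}.
\end{equation}
To see this, put $\tilde Q=Q\circ h'$. Being nearly scalar, $h'$ cannot carry one root of $Q$ to a different root. Being rational and not scalar, it cannot fix a cubic irrationality. Hence $0<|\Res(Q,\tilde Q)|\ll\|h'\|^9$. Also $|\disc\tilde Q|\ll\|h'\|^{12}$.

Write $g,v,d,q,t$ for the parameters of $\xi_1'$, and put $\tilde q=\gcd(\tilde Q(v),d)$. The vector $\xi_0h'g$ is an $F$-multiple of $\xi_2'$. So $\tilde Q\circ g$ has content
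\[k(\xi_0h'g)\asymp\frac{|\xi_0h'g|}{|\xi_2'|}\gg\frac{d^{3/2}}{|\xi_2'|}.\]
By \eqref{eq:content}, $\tilde q\gg d^{3/2}|\xi_2'|^{-1}\|h'\|^{-12}$. Both $q$ and $\tilde q$ divide $d$, and their greatest common divisor divides $\Res(Q,\tilde Q)$ because $v$ is primitive. Thus $t=d/q\gg\tilde q\,\|h'\|^{-9}$. Substituting $d\asymp|\xi_1'|^2/t^2$ gives \eqref{eq:t}.

\paragraph{The case $m=3$: the sum.}
Expand $\ca E'$ as the sum of $1/(T_1T_2)$ over two exceptional pairs of the same type. We may assume $T_1\le T_2$. The preceding paragraphs are symmetric in the primed and unprimed vectors, so we may also assume $|\xi_1|\le|\xi_1'|$. Put $y=|\xi_1'|$. By \eqref{eq:few}, the first pair leaves $O(y^\ep)$ choices for the second. Each term belongs to one of four classes.

\begin{enumerate}
\item[(1)] $h'=I$. Then $g_2=g_1$ and $g_2'=g_1'$, so the first pair leaves only $O(1)$ choices for the second. By (S2), these terms add up to $O((\log s)^2)$.
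\item[(2)] $T_2>y^{1/32}T_1$. These terms add up to $O(\sum_{\xi_1,\xi_1'}y^{\ep-1/32}T_1^{-2})=O(1)$.
\item[(3)] $e_1>y^{1/32}$. Given $\xi_1$, there are $O(y^\ep)$ choices for the divisor $e_1$ of $f_1$. By \eqref{eq:thin}, there are then $O(y^{2+\ep-1/96})$ choices for $\xi_1'$ in the dyadic range of $y$. These terms add up to $O(1)$.
\item[(4)] None of the above holds. By \eqref{eq:ratios} and \eqref{eq:hprime}, we have $\|h'\|\ll y^{3/64}$ and $|\xi_2'|\ll y^{1+1/64}$. So \eqref{eq:t} gives $t_1'\gg y^{1/4}$. By \eqref{eq:thin}, there are $O(y^{2+\ep-1/4})$ choices for $\xi_1'$ in the dyadic range of $y$, and these terms also add up to $O(1)$.
\end{enumerate}
Hence $\ca E'\ll(\log s)^2$ in all cases.
\end{proof}

\section{Size of the cohomology in degree $n$}\label{sec:upper}

This section is independent of the previous ones. For a finite-dimensional irreducible representation $E$ of $\SL_k$, put
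\[h^j(k,E)=\dim H^j\big(\mf{sl}_k,\SO(k);L^2_{\rm disc}(\Ga_k(s)\bs\SL_k(\R))\otimes E\big),\]
where $\Ga_k(s)<\SL_k(\Z)$ is the principal congruence subgroup. Call an ordered partition $I=(I_1,\dots,I_t)$ of $\{1,\dots,m\}$ \emph{admissible} if the means $c_a$ of the sets $I_a$ satisfy $c_1\le\cdots\le c_t$. Put
\[m_a=|I_a|,\qquad D(I)=\sum_{a<b}m_am_b,\qquad\iota(I)=\sum_{a<b}\#\{(x,y)\in I_a\times I_b:x<y\}.\]
Let $E_a$ be the representation of $\SL_{m_a}$ with infinitesimal character $I_a-c_a$. We use the following numerical consequence of Franke's Eisenstein spectral sequence \cite[Thms.\ 14, 18, 19]{Franke}.

\begin{thm}[Franke]\label{thm:franke}
For $s=p^\ell\ge3$ and every degree $q$,
\[\dim H^q(Y(s);\C)\ll\sum_{I\ \mathrm{admissible}}s^{D(I)+t-1}\sum_{j_1+\cdots+j_t=q-\iota(I)}\ \prod_{a=1}^th^{j_a}(m_a,E_a).\]
\end{thm}

Here is the translation. The spectral sequence converges to the cohomology of the adelic symmetric space of $\GL_m$. Its initial term is a quotient of a direct sum indexed by the standard parabolics $P$ and the Kostant representatives $w$ for which $-w\rho$, restricted to the split center of the Levi factor, lies in the closed positive chamber. Each summand is induced from the cohomology of the discrete spectrum of the Levi factor, shifted by the length of $w$. These pairs $(P,w)$ are the admissible partitions, and the length of $w$ is $\iota(I)$. On vectors of level $s$, induction multiplies dimensions by $|P(\Z/s\Z)\bs\GL_m(\Z/s\Z)|\asymp s^{D(I)}$. Finally, the adelic quotients at level $s$ for $\GL_m$ and for each of the $t$ blocks have $\varphi(s)\asymp s$ components, which accounts for the factor $s^{t-1}$.

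We also use three standard facts.

\begin{enumerate}
\item[(F1)] Suppose an irreducible unitary representation of $\SL_k(\R)$ has cohomology in degree $j$ with coefficients in $E$. Then $E$ is self-dual. Either the representation and $E$ are both trivial, or $j\ge k-1$ \cite[Chs.\ II, V]{BW}.
\item[(F2)] The irreducible unitary representations of $\GL_m(\R)$ that have cohomology with trivial coefficients are induced from Speh representations of $\GL_{2d_1}(\R),\dots,\GL_{2d_i}(\R)$ and a character of $\GL_{d_0}(\R)$, where $d_0\ge0$. Their cohomology vanishes in degrees below
\[\tfrac14\big(m(m+1)-d_0(d_0+1)\big)-\tfrac12(d_1^2+\cdots+d_i^2).\]
See \cite{Speh,VZ}.
\item[(F3)] The discrete spectrum of $\GL_m$ over $\Q$ is multiplicity free. Each constituent is the Langlands quotient of the representation induced from $\pi|\cdot|^{(d-1)/2},\dots,\pi|\cdot|^{-(d-1)/2}$, where $\pi$ is cuspidal on $\GL_k$ and $kd=m$ \cite{MW}.
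\end{enumerate}

\begin{prop}\label{prop:upper}
If $m\ge4$, then $\dim H^{m-1}(Y(s);\C)\ll s^{2m}$.
\end{prop}

\begin{proof}
Consider a nonzero term in Theorem \ref{thm:franke} with $q=m-1$, and decompose each discrete spectrum into irreducible representations. By (F1), each $I_a$ is symmetric about $c_a$. For $a<b$, the involution $(x,y)\mapsto(2c_a-x,2c_b-y)$ of $I_a\times I_b$ sends pairs with $x>y$ to pairs with $x<y$. Hence $\iota(I)\ge D(I)/2$. There are three cases.

\medskip\noindent{\it Every block carries the trivial representation.}
Then the $I_a$ are intervals, arranged in increasing order, so $D(I)=\iota(I)\le m-1$. Thus $t\le2$, and the contribution is $O(s^m)$.

\medskip\noindent{\it $t\ge2$, and a block of size $k\ge2$ carries a nontrivial representation.}
By (F1),
\[m-1\ge\iota(I)+k-1\ge k(m-k)/2+k-1.\]
This forces $k=2$, with equality throughout. So $t=2$, and the other block contributes in degree $0$. The block of size $2$ contributes cusp forms of bounded weight on $\Ga_2(s)$, and these form a space of dimension $O(s^3)$. The total is $O(s^{2(m-2)+1}\cdot s^3)=O(s^{2m})$.

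\medskip\noindent{\it $t=1$, and the representation is nontrivial.}
Then $k\ge2$ in (F3). The real exponents of the archimedean component form strings of length $d$, centered at the exponents of $\pi_\infty$. Those centers lie in $(-\frac12,\frac12)$ because $\pi_\infty$ is unitary and generic. In (F2) the strings are centered at $0$ and have lengths $d_0,d_1,\dots,d_i$. Comparing the two descriptions gives $d_1=\cdots=d_i=d$, with $d_0=0$ for $k$ even and $d_0=d$ for $k$ odd. In these two cases the bound in (F2) is
\[\frac{m(m+1-d)}4\ge\frac{m(m+2)}8,\qquad\text{respectively}\qquad\frac{(m+1)(m-d)}4\ge\frac{m(m+1)}6.\]
For $m\ge4$, it is at most $m-1$ only when $m=4$ and $k=d=2$.

In that case $\pi_\infty$ is a discrete series of fixed weight. Let $\delta(\pi)$ be the dimension of the space of vectors in the finite part of $\pi$ that are fixed by the principal congruence subgroup of level $s$. Counting cusp forms on the $\varphi(s)$ components gives $\sum_\pi\delta(\pi)\ll s^4$. The formulas for fixed vectors in representations of $\GL_2(\Q_p)$ give $\delta(\pi)\ll s$, uniformly in $\pi$; see \cite{MY}. The residual representation is a quotient of one induced from $\GL_2\times\GL_2$, so it has $O(s^4\delta(\pi)^2)$ independent vectors of level $s$. Summing over $\pi$ and dividing by $\varphi(s)$ gives $O(s^8)=O(s^{2m})$.
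\end{proof}

\section{Counting flat cycles}\label{sec:counting}

Since $|W|\asymp s^{m^2-1}$, we have $\vol(Y(s))\asymp s^{n^2+2n}$, and therefore
\begin{equation}\label{eq:vol}s^{2m}\asymp\vol(Y(s))^{\frac{2n+2}{n^2+2n}}.\end{equation}

\subsection{The lower bound (Theorem \ref{thm:lower})}

Restrict the period function $c$ to $\Om$, and let $b$ be the function of \S\ref{sec:test}, with $\sigma<1/2$. By the $U$-invariance of $c$, Proposition \ref{prop:first} and (S2),
\[\operatorname{Re}\langle c,b\rangle=\kappa\sum_{\xi\in S}\operatorname{Re}\frac{c(\xi)}{\overline{\nu(\xi)}}\ge\kappa\Big(\frac12\sum_{\xi\in S}\frac1{|\xi|^2}-O(s^{-1/2}R)\Big)\gg\kappa\log s.\]
Proposition \ref{prop:second} gives $\|c\|^2\ll\kappa\log s$. Lemma \ref{lem:rho} and Proposition \ref{prop:energy} give $\|\rho_b\|^2\ll(\kappa\log s)^2$. So Proposition \ref{prop:linear} applies with $\theta$ independent of $\ell$, and the $W$-translates of $c$ span a space of dimension $\gg s^{2m}$.

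The equivariant map \eqref{eq:map} sends $[Z_s]$ to a nonzero multiple of $c$. Hence the $W$-translates of $[Z_s]$ also span a space of dimension $\gg s^{2m}$, over $\C$ and therefore over $\Q$. The lifts of $Z$ are the translates of $Z_s$ by $\Ga(r)/\Ga(s)$, a subgroup of fixed index in $W$. So this span is the sum of boundedly many translates of $\ca F_Z(s)$, and $\dim\ca F_Z(s)\gg s^{2m}$. By \eqref{eq:vol}, Theorem \ref{thm:lower} follows. \qed

\subsection{The upper bounds (Theorem \ref{thm:upper} and Corollary \ref{cor})}

Theorem \ref{thm:upper} follows from Proposition \ref{prop:upper} and \eqref{eq:vol}. Part (i) of Corollary \ref{cor} follows from the two theorems, because the span of all flat cycles lies between $\ca F_Z(s)$ and $H_n(Y(s);\Q)$.

For part (ii), Leopoldt's conjecture says that the closure of $U$ in $(\cO\otimes\Z_p)^\times$ has dimension $2$. Then $\kappa\gg s^2$. Since $U$ preserves $Z_s$, the cycle $Z$ has at most $|W|/\kappa\ll s^6$ lifts, which matches Theorem \ref{thm:lower}. For abelian fields, Leopoldt's conjecture is a theorem of Brumer \cite{Brumer}. \qed

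\end{document}
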